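\documentclass[10pt,reqno]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newenvironment{restatedthm}[1]
{\par\addvspace{\topsep}\noindent\textbf{Theorem \ref{#1} (Restated).}\ \itshape}
{\par\addvspace{\topsep}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
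\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\til}{\widetilde}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\length}{\operatorname{length}}

\numberwithin{equation}{section}

\begin{document}

\title[Algebraic independence and zeros of quasimodular forms]{Algebraic independence of values of the $j$-function and zeros of quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every point $\tau$ of the upper half-plane which is not a CM point, at least two of the numbers $\tau,j(\tau),j'(\tau),j''(\tau)$ are algebraically independent. Neither $\tau$ nor $j(\tau)$ is assumed to be algebraic. The modular Schanuel conjecture predicts three such numbers, and Schneider's theorem gives one. We deduce the result from a homogeneous two-point analogue of Chudnovsky's theorem on $E_2,E_4,E_6$. The proof uses high derivatives of theta functions of low level, and a zero estimate on a $\PP^1$-bundle over a product of two elliptic curves. We then turn to the conjecture of Kina and Shin that the zeros of the quasimodular form $G_{\{2\}^n}$ in the half-strip are pairwise $SL_2(\ZZ)$-inequivalent. We show that no three of these zeros are equivalent, that two equivalent zeros must be transcendental, and that there are at most finitely many equivalent pairs. These statements are special cases of results on quasimodular forms of arbitrary weight and depth.
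\end{abstract}

\maketitle

\section{Introduction}

A zero of a quasimodular form is a point $\tau$ at which $j(\tau),j'(\tau),j''(\tau)$ satisfy an algebraic relation. Arithmetic questions about such zeros are therefore questions of algebraic independence. In this paper, we prove a lower bound for the transcendence degree of the field $\QQ(\tau,j(\tau),j'(\tau),j''(\tau))$ and apply it to zeros.

\subsection{Transcendence of modular functions}
Let $\HH$ be the upper half-plane, let $E_2,E_4,E_6$ be the Eisenstein series with constant term $1$, and let $j=1728E_4^3/(E_4^3-E_6^2)$. A prime denotes $d/d\tau$. A CM point is a point of $\HH$ which is quadratic over $\QQ$.

Schneider \cite{Sch37} proved that $\tau$ and $j(\tau)$ are both algebraic only at CM points. Chudnovsky \cite{Chu76} proved that
\begin{equation}\label{eq:chud}
\trdeg_\QQ\QQ\bigl(E_2(\tau),E_4(\tau),E_6(\tau)\bigr)\geq 2\qquad(\tau\in\HH),
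\end{equation}
and Nesterenko \cite{Nes96} proved that the degree is at least $3$ once $e^{2\pi i\tau}$ is adjoined. The last two theorems hold at CM points as well, and they do not involve the number $\tau$. The expected strengthening of Schneider's theorem is the following.

\begin{conj}[Modular Schanuel conjecture at one point]\label{conj:MSC}
If $\tau\in\HH$ is not a CM point, then
$$\trdeg_\QQ\QQ\bigl(\tau,j(\tau),j'(\tau),j''(\tau)\bigr)\geq 3.$$
\end{conj}

It follows from Andr\'e's generalization of Grothendieck's period conjecture \cite{And04,Ber02}; see \cite{Seb26} for a recent discussion. When $j(\tau)$ is algebraic, it follows from Grothendieck's conjecture itself, on which a major advance has just been announced in \cite{Ope26}. We know that preprint only through works which quote it, such as \cite{Wan26}, and we use nothing from it.

Grothendieck's conjecture concerns varieties over number fields, so it does not apply when $j(\tau)$ is transcendental. This case includes every algebraic $\tau$ of degree at least $3$ and every zero of $E_2$. To our knowledge, no general lower bound greater than $1$ was known in it.

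\subsection{The arithmetic of zeros of quasimodular forms}
A quasimodular form is a weighted homogeneous element $f=\sum_r f_rE_2^r$ of $\CC[E_2,E_4,E_6]$, where the $f_r$ are modular forms. We say that $f$ has algebraic coefficients if it lies in $\Qbar[E_2,E_4,E_6]$. Since $f$ has period $1$, we may restrict its zeros to the half-strip $\{\tau\in\HH\mid -1/2\leq\Real\tau<1/2\}$.

El Basraoui and Sebbar \cite{BS10} showed that the zeros of $E_2$ in the half-strip are infinite in number and pairwise $SL_2(\ZZ)$-inequivalent. Kumar \cite{Kum21} conjectured that they are transcendental. Sebbar \cite{Seb26} observed that $j(\rho)$ is transcendental at every zero $\rho$ of $E_2$, and that Conjecture \ref{conj:MSC} would make $\rho,j(\rho),j'(\rho)$ algebraically independent.

Kina and Shin \cite{KS26} studied the multiple Eisenstein series
\begin{equation}\label{eq:G}
G_{\{2\}^n}=\frac{8^n\pi^{2n}}{(2n+1)!}\frac{D^n(\eta^3)}{\eta^3},
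\qquad D=\frac{1}{2\pi i}\frac{d}{d\tau},
\end{equation}
where $\eta$ is the Dedekind eta function. This is a quasimodular form of weight $2n$ and depth $n$. They deduced from \eqref{eq:chud} that it does not vanish at CM points, and they proposed the following.

\begin{conj}[{\cite[Conjecture 1.7]{KS26}}]\label{conj:KS}
Let $n>0$. No two distinct zeros of $G_{\{2\}^n}$ in the half-strip are $SL_2(\ZZ)$-equivalent.
\end{conj}

\subsection{Summary of our results}
Our main result is the following step toward Conjecture \ref{conj:MSC}.

\begin{thm}\label{thm:main}
If $\tau\in\HH$ is not a CM point, then at least two of the numbers $\tau,j(\tau),j'(\tau),j''(\tau)$ are algebraically independent over $\QQ$.
\end{thm}

At a CM point these numbers generate a field of transcendence degree at most $1$; see \cite[Appendix 1]{Mas75}. Hence this property characterizes CM points. Theorem \ref{thm:main} and Schneider's theorem show that, for algebraic $\tau$ of degree at least $3$, one of the pairs $j(\tau),j'(\tau)$ and $j(\tau),j''(\tau)$ is algebraically independent.

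We obtain Theorem \ref{thm:main} by applying the next theorem to the points $\tau$ and $-1/\tau$.

\begin{thm}\label{thm:two-point}
Let $\tau_1,\tau_2\in\HH$ be such that $1,\tau_1,\tau_2$ are linearly independent over $\QQ$. Then, for every $\mu\in\CC^\times$, at least two of the six numbers
$$\mu^kE_k(\tau_1),\quad \mu^kE_k(\tau_2)\qquad(k=2,4,6)$$
are algebraically independent over $\QQ$.
\end{thm}

For $\mu=1$ this follows from \eqref{eq:chud}. The content of the theorem is that $\mu$ is arbitrary. The hypothesis cannot be dropped, as one sees by taking $\tau_1=\tau_2=i$ and $\mu^4E_4(i)=1$. In terms of periods, we obtain a statement which involves only their ratios.

\begin{cor}\label{cor:periods}
Let $\ZZ\omega_1+\ZZ\omega_2\subset\CC$ be a lattice without complex multiplication, with invariants $g_2,g_3$ and quasi-periods $\eta_1,\eta_2$. Then at least two of $g_2,g_3,\omega_2/\omega_1,\eta_1/\omega_1,\eta_2/\omega_1$ are algebraically independent over $\QQ$.
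\end{cor}

For the applications, we set aside the zeros which come from modular forms.

\begin{definition}
A point $\rho\in\HH$ is a \emph{proper zero} if there is a quasimodular form $f=\sum_rf_rE_2^r$ with algebraic coefficients such that $f(\rho)=0$ and $f_r(\rho)\neq0$ for some $r$.
\end{definition}

Every zero of $G_{\{2\}^n}$ is proper, because $\pi^{-2n}G_{\{2\}^n}$ has rational coefficients and its coefficient of $E_2^n$ is a nonzero constant.

\begin{thm}\label{thm:zeros}
Let $\rho$ be a proper zero.
\begin{enumerate}
\item[(a)] At least one of the pairs $\rho,j(\rho)$ and $j(\rho),j'(\rho)$ is algebraically independent over $\QQ$.
\item[(b)] The proper zeros in the orbit $GL_2^+(\QQ)\rho$ form at most two classes under the maps $\tau\mapsto a\tau+b$, where $a\in\QQ_{>0}$ and $b\in\QQ$. The orbit $SL_2(\ZZ)\rho$ contains at most two proper zeros in the half-strip.
\item[(c)] If either bound in \textup{(b)} is attained, then $\rho$ and $j(\rho)$ are algebraically independent over $\QQ$.
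\end{enumerate}
\end{thm}

Note that (b) counts the zeros of all forms with algebraic coefficients at once. For a single form, the Ax--Schanuel theorem of Pila and Tsimerman \cite{PT16} gives a complementary result.

\begin{thm}\label{thm:finite}
Let $f$ be a nonzero quasimodular form with complex coefficients. Then only finitely many $SL_2(\ZZ)$-orbits contain more than one zero of $f$ in the half-strip.
\end{thm}

Theorems \ref{thm:zeros} and \ref{thm:finite} together yield the following.

\begin{cor}
For each $n>0$, Conjecture \ref{conj:KS} fails for at most finitely many pairs of zeros. These pairs are disjoint, and they consist of transcendental numbers.
\end{cor}

We do not prove Conjecture \ref{conj:MSC}, Kumar's conjecture, or the absence of exceptional pairs in Conjecture \ref{conj:KS}. The last two would follow from the first; see the remark in Section \ref{subsec:hecke}.

\subsection{The method}
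We follow Gelfond's method \cite{Gel60}. Behind \eqref{eq:chud} lies the modification of the Weierstrass zeta function which has period $1$; see \cite[Chapter 7]{Chu84}, and \cite{Gri02} for abelian varieties. It decreases by $2\pi i$ under translation by $\tau$. We use, in effect, the difference of two such functions, attached to $\tau_1$ and $\tau_2$. This difference has the three periods $(1,0)$, $(0,1)$ and $(\tau_1,\tau_2)$ in $\CC^2$. We evaluate only at the origin, so the number $2\pi i$ never occurs and the argument is homogeneous.

The decisive choice is to take about $L^2$ derivatives of theta functions whose level is only $L$. These unequal degrees call for a zero estimate adapted to them. Ours follows the pattern of Philippon \cite{Phi86}, and uses intersection numbers in the manner of Faltings \cite{Fal91} and Nakamaye \cite{Nak07}. The auxiliary function is made small directly by the box principle, as in Waldschmidt \cite{Wal81}.

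\subsection{Organization of the paper}
Section \ref{sec:auxiliary} constructs a very small auxiliary function. Section \ref{sec:zero-estimate} bounds its order of vanishing at the origin; this is the only place where the hypothesis on $\tau_1,\tau_2$ is used. In Section \ref{sec:independence}, we combine the two to prove Theorems \ref{thm:two-point} and \ref{thm:main}. Theorems \ref{thm:zeros} and \ref{thm:finite} are proved in Section \ref{sec:zeros}.

\section{Theta functions and the auxiliary function}\label{sec:auxiliary}

In this section and the next, we fix $\tau_1,\tau_2\in\HH$ and $\mu\in\CC^\times$, and we choose $\nu\in\CC^\times$ with $-\pi^2\nu^2=3\mu^2$. The letter $L$ denotes an even positive integer. The positive constants $c_1,c_2,\dots$ and all implied constants are independent of $L$. The length of a polynomial is the sum of the absolute values of its coefficients.

\subsection{Theta functions of one variable}
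For $\tau\in\HH$, put
$$\vartheta(w)=\frac{1}{\pi\eta(\tau)^3}\sum_{m=0}^\infty(-1)^me^{\pi i\tau(2m+1)^2/4}\sin\bigl((2m+1)\pi w\bigr).$$
This is Jacobi's odd theta function, normalized by $\frac{d\vartheta}{dw}(0)=1$. Its zeros are simple and form the lattice $\ZZ+\ZZ\tau$, and
$$\vartheta(w+1)=-\vartheta(w),\qquad \vartheta(w+\tau)=-e^{-\pi i\tau-2\pi iw}\vartheta(w).$$
Jacobi's series for $\eta^3$ gives
\begin{equation}\label{eq:taylor}
\vartheta(w)=\sum_{n=0}^\infty(-\pi^2)^nU_n(\tau)\frac{w^{2n+1}}{(2n+1)!},
\qquad U_n=\frac{8^nD^n(\eta^3)}{\eta^3}.
\end{equation}
Thus, by \eqref{eq:G}, the Taylor coefficients of $\vartheta$ are the numbers $(-1)^nG_{\{2\}^n}(\tau)$.

Let $\delta=\nu\,d/dw$ and $\phi=\vartheta/\nu$, and define
\begin{align*}
\psi_2&=\phi^2\,\delta^2\log\phi=\phi\,\delta^2\phi-(\delta\phi)^2,\\
\psi_3&=\phi^3\,\delta^3\log\phi=\phi^2\,\delta^3\phi-3\phi\,\delta\phi\,\delta^2\phi+2(\delta\phi)^3.
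\end{align*}
Then $\psi_2(0)=-1$ and $\psi_3(0)=2$. Consider the set of entire functions
$$\cB_L(\tau)=\bigl\{\phi^{L-2a-3b}\psi_2^a\psi_3^b \bigm| a\geq0,\ b\in\{0,1\},\ 2a+3b\leq L\bigr\}.$$
It has $L$ elements. They have distinct orders at $0$, so they are linearly independent. The elements $\phi^L$ and $\psi_2^{L/2}$ have no common zero. Since $\delta^2\log\phi$ is an elliptic function and $L$ is even, every $s\in\cB_L(\tau)$ satisfies
\begin{equation}\label{eq:automorphy}
s(w+1)=s(w),\qquad s(w+\tau)=e^{-\pi iL\tau-2\pi iLw}s(w).
\end{equation}

\begin{lem}\label{lem:arith}
Let $s\in\cB_L(\tau)$, let $t\geq0$, and put $N=t+L$. Then $\delta^ts(0)$ is the value at
$$\bigl(\mu^2E_2(\tau),\mu^4E_4(\tau),\mu^6E_6(\tau)\bigr)$$
of a polynomial with integer coefficients, of degree at most $N$ and length at most $(8N^2)^N$.
\end{lem}

\begin{proof}
Put $u_n=3^nU_n$. From $D(\eta^3)=E_2\eta^3/8$, we get $u_0=1$ and $u_{n+1}=3E_2u_n+24Du_n$. Ramanujan's equations read
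$$24DE_2=2(E_2^2-E_4),\qquad 24DE_4=8(E_2E_4-E_6),\qquad 24DE_6=12(E_2E_6-E_4^2).$$
Hence $24D$ sends a monomial of weight $2n$ to an integer polynomial of weight $2n+2$ and length at most $8n$. By induction, $u_n\in\ZZ[E_2,E_4,E_6]$ has weight $2n$, degree at most $n$ and length at most $8^nn!$. By \eqref{eq:taylor} and the choice of $\nu$,
$$\delta^{2n}\phi(0)=0,\qquad \delta^{2n+1}\phi(0)=\mu^{2n}u_n(\tau).$$
The last number is the value of the polynomial $u_n$ at the point in the statement.

The function $s$ is a sum, with signs, of at most $2^L$ products $\delta^{t_1}\phi\cdots\delta^{t_L}\phi$ with $\sum t_h\leq L$. Therefore $\delta^ts$ is a sum, with signs, of at most $2^LL^t\leq N^N$ such products with $\sum t_h\leq N$. At $w=0$, each product is given by a polynomial of degree at most $N$ and length at most $(8N)^N$.
\end{proof}

\begin{lem}\label{lem:fourier}
Every $s\in\cB_L(\tau)$ has an expansion
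$$s(w)=\sum_{n\in\ZZ}a_n(s)\,e^{\pi i\tau n^2/L+2\pi inw},$$
where $a_n(s)$ depends only on $n$ modulo $L$, and $|a_n(s)|\leq e^{O(L)}$.
\end{lem}

\begin{proof}
The first equation in \eqref{eq:automorphy} gives the expansion, and the second gives $a_{n+L}(s)=a_n(s)$. Since $s$ is a product of at most $L$ factors taken from $\phi,\psi_2,\psi_3$, we have $|s|\leq e^{O(L)}$ on $[0,1]$. For $0\leq n<L$, the integral formula for Fourier coefficients gives $|a_n(s)|\leq e^{\pi L\Img\tau}\max_{[0,1]}|s|$.
\end{proof}

\subsection{Construction of the auxiliary function}
From now on, $w=(w_1,w_2)\in\CC^2$. Let $\cB_L$ be the set of the $L^2$ products $s_1(w_1)s_2(w_2)$ with $s_h\in\cB_L(\tau_h)$, and let $\Theta_L$ be its span over $\CC$. Put
$$\delta_h=\nu\frac{\partial}{\partial w_h},\qquad \partial=\delta_1-\delta_2,\qquad
\delta^\alpha=\delta_1^{\alpha_1}\delta_2^{\alpha_2},\qquad|\alpha|=\alpha_1+\alpha_2.$$
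Let $V_L$ be the space of the functions
\begin{equation}\label{eq:F}
F=\sum_{0\leq k<L^2}\partial^kf_k,\qquad f_k\in\Theta_L.
\end{equation}
For $n=(n_1,n_2)\in\ZZ^2$, write
$$e_n(w)=\exp\left(\frac{\pi i}{L}(\tau_1n_1^2+\tau_2n_2^2)+2\pi i(n_1w_1+n_2w_2)\right).$$
By Lemma \ref{lem:fourier}, we have $f_k=\sum_na_n(f_k)e_n$, where $a_n(f_k)$ depends only on $n$ modulo $L\ZZ^2$. Consequently,
\begin{equation}\label{eq:bn}
F=\sum_{n\in\ZZ^2}b_ne_n,\qquad b_n=\sum_{0\leq k<L^2}\bigl(2\pi i\nu(n_1-n_2)\bigr)^ka_n(f_k).
\end{equation}

\begin{lem}\label{lem:modes}
The coefficient $b_n$ depends only on the integer $n_1-n_2$ and on the class of $n_1$ modulo $L$. Moreover, $F=0$ only if all $f_k$ are zero.
\end{lem}

\begin{proof}
The first assertion is read off from \eqref{eq:bn}. On a fixed class modulo $L\ZZ^2$, the number $b_n$ is a polynomial in $n_1-n_2$, and $n_1-n_2$ takes infinitely many values. So if all $b_n$ vanish, then all $a_n(f_k)$ vanish.
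\end{proof}

Thus few linear forms govern the size of $F$, and the box principle can make all of them small.

\begin{prop}\label{prop:auxiliary}
Let $\xi\in\CC$ be transcendental. There is a constant $c_1>0$ with the following property. For every sufficiently large even $L$, there are integers $p_{s,k,l}$ with $|p_{s,k,l}|\leq e^{L^2}$ such that
\begin{equation}\label{eq:aux}
F=\sum_{s\in\cB_L}\ \sum_{0\leq k,l<L^2}p_{s,k,l}\,\xi^l\,\partial^ks
\end{equation}
is a nonzero element of $V_L$ and satisfies $|F(w)|\leq\exp(-c_1L^{13/3})$ for $|w_1|,|w_2|\leq1$.
\end{prop}

\begin{proof}
There are $L^6$ unknowns, and each $b_n$ is a linear form in them. If they are all bounded by $e^{L^2}$, then Lemma \ref{lem:fourier} and \eqref{eq:bn} give
\begin{equation}\label{eq:bn-bound}
|b_n|\leq\bigl(c_2(1+|n_1-n_2|)\bigr)^{L^2}.
\end{equation}
Put $R=L^{8/3}$ and $S=L^{13/3}/10$. By Lemma \ref{lem:modes}, there are at most $3LR$ distinct linear forms $b_n$ with $|n_1-n_2|\leq R$. By \eqref{eq:bn-bound}, their values lie in a square of side $\exp(O(L^2\log L))$. For large $L$, this square can be cut into at most $e^{3S}$ cells of diameter at most $e^{-S}$. The number of ways to assign a cell to each form is at most
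$$e^{9LRS}=e^{9L^8/10}.$$
On the other hand, there are more than $e^{L^8}$ tuples of integers in $[0,e^{L^2}]$. Two of these tuples give the same assignment. Their difference is a nonzero tuple $(p_{s,k,l})$ for which
\begin{equation}\label{eq:small-modes}
|b_n|\leq e^{-S}\qquad\text{whenever }|n_1-n_2|\leq R.
\end{equation}
The numbers $\xi^l$ are linearly independent over $\QQ$ and $\cB_L$ is linearly independent over $\CC$. Hence $F\neq0$ by Lemma \ref{lem:modes}.

Let $y=\min(\Img\tau_1,\Img\tau_2)$, and let $|n|$ be the Euclidean norm. For $|w_1|,|w_2|\leq1$, we have
$$|e_n(w)|\leq\exp\left(-\frac{\pi y|n|^2}{L}+4\pi|n|\right)\leq\exp\left(c_3L-\frac{2y|n|^2}{L}\right).$$
By \eqref{eq:small-modes}, the terms of \eqref{eq:bn} with $|n_1-n_2|\leq R$ contribute at most $e^{-S+O(L)}$ to $|F(w)|$. The other terms have $|n|\geq R/2$. In this range $|n|^2/(L^3\log|n|)$ tends to infinity with $L$, uniformly in $n$. So \eqref{eq:bn-bound} gives $|b_n|e^{c_3L}\leq e^{y|n|^2/L}$ for large $L$, and these terms contribute at most
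$$\sum_{|n|\geq R/2}e^{-y|n|^2/L}\leq e^{-yR^2/(8L)}\sum_{n\in\ZZ^2}e^{-y|n|^2/(2L)}=O\bigl(Le^{-yL^{13/3}/8}\bigr).$$
Adding the two contributions proves the bound.
\end{proof}

\section{A zero estimate}\label{sec:zero-estimate}

This section is devoted to the following proposition. Since $\dim V_L=L^4$, its bound is optimal up to the constant.

\begin{prop}\label{prop:zero}
Suppose that $1,\tau_1,\tau_2$ are linearly independent over $\QQ$. Then, for every nonzero $F\in V_L$, there is an $\alpha$ with $|\alpha|\leq24L^2$ and $\delta^\alpha F(0)\neq0$.
\end{prop}

\subsection{A projective threefold}
Let $A_h=\CC/(\ZZ+\ZZ\tau_h)$, and write $A=A_1\times A_2=\CC^2/\Lambda$. Define a surjective homomorphism $v:\Lambda\to\ZZ$ by
$$v(m_1+n_1\tau_1,\,m_2+n_2\tau_2)=n_1-n_2.$$
Let $\lambda\in\Lambda$ act on $\CC^2\times\PP^1$ by $(w,x)\mapsto(w+\lambda,x+v(\lambda))$, and let $\cX$ be the quotient. It is the projectivization of a flat vector bundle of rank two on $A$. By GAGA, $\cX$ is a smooth projective threefold, and its coherent analytic sheaves and their global sections are algebraic.

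The group $\CC^2$ acts on $\cX$ by translation in $w$. This action is generated by the global vector fields $\delta_1,\delta_2$. Let $o\in\cX$ be the image of $(0,0)\in\CC^2\times\PP^1$.

Let $H$ be the pullback to $\cX$ of the ample divisor $\{0\}\times A_2+A_1\times\{0\}$, and let $B\simeq A$ be the divisor $x=\infty$. The local equation $1/x$ of $B$ is invariant under $\Lambda$ modulo $1/x^2$. Hence the normal bundle of $B$ is trivial. It follows that $H$ and $B$ are nef, and that
\begin{equation}\label{eq:intersection}
H^2\cdot B=2,\qquad H^3=H\cdot B^2=B^3=0.
\end{equation}

\begin{lem}\label{lem:dense}
No proper closed subvariety of $\cX$ containing $o$ is stable under $\CC^2$.
\end{lem}

\begin{proof}
The orbit of $o$ is the image of $\CC^2\times\{0\}$, which is also the image of $\CC^2\times\ZZ$. It meets every fiber of $\cX\to A$ in an infinite set. Hence it is Zariski dense.
\end{proof}

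\begin{lem}\label{lem:curve}
If $1,\tau_1,\tau_2$ are linearly independent over $\QQ$, then every closed irreducible curve in $\cX$ meets $B$.
\end{lem}

\begin{proof}
Suppose that some curve avoids $B$. Let $C$ be its normalization and $\til C$ the universal cover of $C$. The map $C\to\cX$ lifts to a nonconstant holomorphic map $(w,x):\til C\to\CC^2\times\CC$. This map is equivariant for a homomorphism $\pi_1(C)\to\Lambda$, whose image we call $\Lambda'$.

Put $\ell(w)=w_1/\Img\tau_1-w_2/\Img\tau_2$, so that $v=\Img\ell$ on $\Lambda$. The complex-valued harmonic function $x-\Img\ell(w)$ descends to the compact surface $C$, and so it is constant. Taking imaginary parts, we see that the holomorphic function $x$ is constant. Then $\Img\ell(w)$ is constant, and hence so is $\ell(w)$. Thus $w$ is a nonconstant map into a translate of the complex line $W=\ker\ell$, and
$$\Lambda'\subset W\cap\ker v,\qquad \ker v=\ZZ^2\oplus\ZZ(\tau_1,\tau_2).$$

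The group $\Lambda'$ spans $W$ over $\RR$. Otherwise, a nonzero real linear form on $W$ vanishing on $\Lambda'$ would give a nonconstant harmonic function on $C$. So $\Lambda'$ has rank two, and it contains a nonzero vector $(a,b)\in\ZZ^2$. It is not contained in $\ZZ^2$, because $W\neq\RR^2$. Therefore it also contains a vector $(a'+n\tau_1,b'+n\tau_2)$ with $a',b',n\in\ZZ$ and $n\neq0$. Both vectors lie on the line $W$, so
$$b(a'+n\tau_1)=a(b'+n\tau_2).$$
This is a nontrivial rational relation between $1,\tau_1,\tau_2$.
\end{proof}

We also need a standard form of B\'ezout's inequality (compare \cite[Section 2]{Fal91}). We include the short proof.

\begin{lem}\label{lem:bezout}
Let $M$ and $N$ be nef divisors on $\cX$. Let $\cI\subset\cO_\cX$ be a nonzero coherent ideal sheaf such that $\cI(M)$ is generated by global sections. If $Z$ is an irreducible component of codimension $r$ of the zero set of $\cI$, then
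$$\length(\cO_{\cX,Z}/\cI\cO_{\cX,Z})\,(Z\cdot N^{3-r})\leq M^r\cdot N^{3-r}.$$
\end{lem}

\begin{proof}
We construct effective cycles $Z_0=\cX,Z_1,\dots,Z_r$ such that all components of $Z_h$ have codimension $h$ and contain $Z$. Let $h<r$. No component of $Z_h$ lies in the zero set of $\cI$, since $Z$ is a component of that set. So some section $\sigma_{h+1}$ of $\cI(M)$ vanishes identically on no component of $Z_h$. Let $Z_{h+1}$ be the part of $Z_h\cdot\operatorname{div}\sigma_{h+1}$ formed by the components which contain $Z$.

A product of nef classes has nonnegative degree on an effective cycle \cite[Section 1.4]{Laz04}. Hence $Z_h\cdot M^{r-h}\cdot N^{3-r}$ does not increase with $h$. Finally, $Z_r=mZ$, where $m$ is the intersection multiplicity of the divisors $\operatorname{div}\sigma_1,\dots,\operatorname{div}\sigma_r$ along $Z$. Since $\cO_{\cX,Z}$ is regular, $m$ is the length of $\cO_{\cX,Z}/(\sigma_1,\dots,\sigma_r)$ \cite[Section 7.1]{Ful98}. This is at least the length in the statement.
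\end{proof}

\subsection{Proof of Proposition \ref{prop:zero}}
Write $F$ as in \eqref{eq:F}, and put
$$\til F(w,x)=\sum_{0\leq k<L^2}(\partial+2\pi iL\nu x)^kf_k(w).$$
This is a polynomial in $x$ of degree less than $L^2$. It is $\ZZ^2$-periodic in $w$, and $\til F(w,0)=F(w)$. Let $\varepsilon_h(w)=e^{-\pi iL\tau_h-2\pi iLw_h}$. As operators, we have $\partial\circ\varepsilon_1=\varepsilon_1\circ(\partial-2\pi iL\nu)$ and $\partial\circ\varepsilon_2=\varepsilon_2\circ(\partial+2\pi iL\nu)$. Hence \eqref{eq:automorphy} gives
\begin{equation}\label{eq:lift}
\begin{split}
\til F(w_1+\tau_1,w_2,x+1)&=\varepsilon_1(w)\til F(w,x),\\
\til F(w_1,w_2+\tau_2,x-1)&=\varepsilon_2(w)\til F(w,x).
\end{split}
\end{equation}
In other words, $\til F$ is a nonzero section of $\cO_\cX(LH+L^2B)$.

For $t\geq0$, let $\cI_t\subset\cO_\cX$ be the ideal sheaf generated locally by the derivatives $\delta^\alpha$, with $|\alpha|\leq t$, of a local equation of this section. By the Leibniz rule, $\cI_t$ does not depend on the local equation, and $\delta_h\cI_t\subset\cI_{t+1}$. Put
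$$M=2LH+L^2B.$$

\begin{lem}\label{lem:generated}
For every $t\geq0$, the sheaf $\cI_t(M)$ is generated by global sections.
\end{lem}

\begin{proof}
Let $s\in\Theta_L$ and $u\in\CC^2$. We have $\varepsilon_h(w+u)\varepsilon_h(w-u)=\varepsilon_h(w)^2$. Hence $\til F(w+u,x)s(w-u)$ satisfies \eqref{eq:lift} with $\varepsilon_h^2$ in place of $\varepsilon_h$. It is therefore a section of $\cO_\cX(M)$ for each $u$, and so are its derivatives with respect to $u$ at $u=0$. Up to a nonzero constant, the derivative of order $\alpha$ is
$$s\,\delta^\alpha\til F+\sum_{\beta\leq\alpha,\ \beta\neq\alpha}(-1)^{|\alpha-\beta|}\binom{\alpha}{\beta}\,\delta^{\alpha-\beta}s\;\delta^\beta\til F.$$
For $|\alpha|\leq t$, these are sections of $\cI_t(M)$. By induction on $|\alpha|$, they generate it wherever $s\neq0$. Near $B$, the same formula applies after multiplication by $x^{-L^2}$. Since the elements of $\Theta_L$ have no common zero, the lemma follows.
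\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Put $T=8L^2$, and suppose that $\delta^\alpha F(0)=0$ for all $|\alpha|\leq3T$. If $Y_t$ denotes the zero set of $\cI_t$, then
$$\cX\neq Y_0\supset Y_T\supset Y_{2T}\supset Y_{3T}\ni o.$$
The dimensions of these four sets at $o$ lie in $\{0,1,2\}$, so two consecutive ones are equal. Hence, for some $t$, the sets $Y_t$ and $Y_{t+T}$ have a common irreducible component $Z$ containing $o$. Let $\fm$ be the maximal ideal of $\cO=\cO_{\cX,Z}$, let $I=\cI_t\cO$, and let $m=\length(\cO/I)$. Since $Z\subset Y_{t+T}$, we have
\begin{equation}\label{eq:derivatives}
\delta^\alpha I\subset\fm\qquad(|\alpha|\leq T).
\end{equation}

We first show that $m>T$. If both $\delta_1$ and $\delta_2$ preserved $\fm$, they would be tangent to $Z$, and $Z$ would be stable under $\CC^2$. This is excluded by Lemma \ref{lem:dense}. So there are $h\in\{1,2\}$ and $g\in\fm$ with $\delta_hg\notin\fm$. Then
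$$\delta_h^T(g^T)\equiv T!\,(\delta_hg)^T\not\equiv0\pmod{\fm},$$
and \eqref{eq:derivatives} shows that $\fm^T\not\subset I$. By Nakayama's lemma, the ideals $I+\fm^a$ with $0\leq a\leq T+1$ are distinct. Thus $m>T$.

We now apply Lemmas \ref{lem:bezout} and \ref{lem:generated}, and compute with \eqref{eq:intersection}.

\emph{Suppose that $Z$ is a surface.} If $Z$ maps onto $A$, then $Z\cdot H^2>0$. Otherwise $Z$ is the preimage of a curve in $A$, and $Z\cdot H\cdot B>0$. In both cases $Z\cdot(H+B)^2\geq1$. Therefore
$$8L^2<m\leq M\cdot(H+B)^2=2L^2+8L,$$
which is false for $L\geq2$.

\emph{Suppose that $Z$ is a curve.} It contains $o$, so it does not lie in $B$. By Lemma \ref{lem:curve}, we have $Z\cdot B\geq1$. Therefore
$$8L^2<m\leq M^2\cdot B=8L^2,$$
which is false.

\emph{Suppose that $Z=\{o\}$.} Setting $x=0$ and expanding in $w$ gives a surjection
$$\cO\longrightarrow\CC[[w_1,w_2]]/(w_1,w_2)^{T+1}.$$
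Its kernel contains $I$, by \eqref{eq:derivatives}. Therefore
$$32L^4<\frac{(T+1)(T+2)}{2}\leq m\leq M^3=24L^4,$$
which is again false. All three cases are impossible, and the proposition is proved.
\end{proof}

\section{Algebraic independence}\label{sec:independence}

We now prove Theorems \ref{thm:two-point} and \ref{thm:main} and Corollary \ref{cor:periods}.

\subsection{Values at two points}
We use Gelfond's criterion in the following form.

\begin{thm}[Gelfond {\cite[Chapter III]{Gel60}}; see also \cite{Bro74}]\label{thm:gelfond}
Let $\xi\in\CC$. Let $(t_N)_{N\geq N_0}$ be a strictly increasing unbounded sequence of positive numbers such that $t_{N+1}/t_N$ is bounded. Suppose that there are nonzero polynomials $P_N\in\ZZ[X]$, of degree at most $t_N$ and length at most $e^{t_N}$, such that $t_N^{-2}\log|P_N(\xi)|\to-\infty$. Then $\xi$ is algebraic.
\end{thm}

\begin{restatedthm}{thm:two-point}
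If $\tau_1,\tau_2\in\HH$ and $1,\tau_1,\tau_2$ are linearly independent over $\QQ$, then, for every $\mu\in\CC^\times$, at least two of the numbers $\mu^kE_k(\tau_h)$, where $k\in\{2,4,6\}$ and $h\in\{1,2\}$, are algebraically independent over $\QQ$.
\end{restatedthm}

\begin{proof}
Call the six numbers $x_1,\dots,x_6$, and suppose that the assertion is false. Then there is a transcendental number $\xi$ such that $K=\QQ(\xi,x_1,\dots,x_6)$ is a finite extension of $\QQ(\xi)$. If all six numbers are algebraic, any transcendental $\xi$ will do.

Let $L$ be large and even, and let $F$ be given by Proposition \ref{prop:auxiliary}. By Proposition \ref{prop:zero}, there is an $\alpha$ with $|\alpha|\leq24L^2$ such that $\beta_L=\delta^\alpha F(0)$ is not zero. Cauchy's inequality gives
\begin{equation}\label{eq:beta}
0<|\beta_L|\leq\exp\bigl(-c_1L^{13/3}+O(L^2\log L)\bigr).
\end{equation}
For $s=s_1(w_1)s_2(w_2)\in\cB_L$, we have
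$$\delta^\alpha\partial^ks(0)=\sum_{a=0}^k(-1)^{k-a}\binom ka\,\delta^{\alpha_1+a}s_1(0)\;\delta^{\alpha_2+k-a}s_2(0).$$
Hence \eqref{eq:aux} and Lemma \ref{lem:arith} show that $\beta_L=Q_L(\xi,x_1,\dots,x_6)$, where $Q_L$ has integer coefficients, degree $d_L=O(L^2)$ and length at most $\exp(O(L^2\log L))$.

It remains to take a norm. Fix a basis of $K$ over $\QQ(\xi)$. Choose a nonzero $g\in\ZZ[\xi]$ such that the matrices of multiplication by $gx_1,\dots,gx_6$ have entries in $\ZZ[\xi]$. The matrix of multiplication by $g^{d_L}\beta_L$ then has entries in $\ZZ[\xi]$, of degree $O(L^2)$ and length at most $\exp(O(L^2\log L))$. Its size is fixed, so its determinant $P_L(\xi)$ satisfies bounds of the same form. We have $P_L\neq0$, since $\beta_L\neq0$.

The number $P_L(\xi)$ is the product of the images of $g^{d_L}\beta_L$ under the $\QQ(\xi)$-embeddings $K\to\CC$. Each image has absolute value at most $\exp(O(L^2\log L))$, and one of them is $g^{d_L}\beta_L$ itself. By \eqref{eq:beta},
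$$\log|P_L(\xi)|\leq-c_1L^{13/3}+O(L^2\log L).$$
We apply Theorem \ref{thm:gelfond} with $L=2N$ and $t_N=c_4N^2\log N$. Since $13/3>4$, it shows that $\xi$ is algebraic. This is a contradiction.
\end{proof}

\subsection{Values at one point}
Put $\varrho=E_6/E_4$. Wherever $j\neq0,1728$, the functions $E_4$, $E_6$ and $j'$ do not vanish, and Ramanujan's equations give
\begin{equation}\label{eq:dictionary}
\varrho=-\frac{j'}{2\pi ij},\qquad
\frac{E_4}{\varrho^2}=\frac{E_6}{\varrho^3}=\frac{j}{j-1728},\qquad
\frac{E_2}{\varrho}=4+\frac{3j}{j-1728}-6j\frac{j''}{j'^2}.
\end{equation}

\begin{restatedthm}{thm:main}
If $\tau\in\HH$ is not a CM point, then at least two of the numbers $\tau,j(\tau),j'(\tau),j''(\tau)$ are algebraically independent over $\QQ$.
\end{restatedthm}

\begin{proof}
Let $K=\Qbar(\tau,j(\tau),j'(\tau),j''(\tau))$. Since $\tau$ is not a CM point, $j(\tau)\neq0,1728$. By \eqref{eq:dictionary}, the field $K$ contains $\pi^{k/2}E_k(\tau)$ for $k=2,4,6$. The transformation laws
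$$\pi E_2(-1/\tau)=\tau^2\pi E_2(\tau)-6i\tau,\qquad E_k(-1/\tau)=\tau^kE_k(\tau)\quad(k=4,6)$$
show that it also contains $\pi^{k/2}E_k(-1/\tau)$. The numbers $1,\tau,-1/\tau$ are linearly independent over $\QQ$, because $\tau$ is not quadratic. Theorem \ref{thm:two-point} with $\mu=\sqrt\pi$ now gives $\trdeg_\QQ K\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:periods}]
After changing the sign of $\omega_2$ if necessary, we have $\tau=\omega_2/\omega_1\in\HH$. We apply Theorem \ref{thm:two-point} to $\tau$ and $-1/\tau$, with $\mu=\pi/\omega_1$. The six numbers are rational multiples of
$$\eta_1/\omega_1,\quad g_2,\quad g_3,\quad \tau\eta_2/\omega_1,\quad \tau^4g_2,\quad \tau^6g_3,$$
so they lie in the field generated by the five numbers in the statement.
\end{proof}

\section{Arithmetic properties of zeros}\label{sec:zeros}

In this last section, we prove Theorems \ref{thm:zeros} and \ref{thm:finite}. For $\tau\in\HH$ with $j(\tau)\neq0,1728$ and $u\in\PP^1(\CC)\setminus\{\tau\}$, put
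$$\kappa(\tau,u)=\frac{j''(\tau)}{j'(\tau)^2}+\frac{2}{j'(\tau)(\tau-u)},$$
where the second term is $0$ if $u=\infty$.

Let $f$ be a nonzero quasimodular form of weight $k$. By \eqref{eq:dictionary}, $f/\varrho^{k/2}$ is a polynomial in $\kappa(\tau,\infty)$, $j$ and $1/(j-1728)$. Clearing denominators, we obtain a nonzero polynomial $\Phi_f\in\CC[X,Y]$ such that
\begin{equation}\label{eq:Phi}
f(\tau)=0\iff\Phi_f\bigl(\kappa(\tau,\infty),j(\tau)\bigr)=0\qquad(j(\tau)\neq0,1728).
\end{equation}
If $f$ has algebraic coefficients, then so does $\Phi_f$.

\begin{lem}\label{lem:kappa}
For each $\gamma\in GL_2^+(\QQ)$, there are meromorphic functions $a_\gamma\neq0$ and $b_\gamma$ on $\HH$, algebraic over $\QQ(j)$, such that
$$\kappa(\gamma\tau,\gamma u)=a_\gamma(\tau)\kappa(\tau,u)+b_\gamma(\tau).$$
If $\gamma\in SL_2(\ZZ)$, then $a_\gamma=1$ and $b_\gamma=0$. If $j(\rho)$ is transcendental, then $a_\gamma(\rho)$ and $b_\gamma(\rho)$ are finite and algebraic over $\QQ(j(\rho))$, and $a_\gamma(\rho)\neq0$.
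\end{lem}

\begin{proof}
By the modular equation, $J=j\circ\gamma$ is algebraic over $\QQ(j)$. Hence so are $J_1=dJ/dj$ and $J_2=d^2J/dj^2$. Every M\"obius transformation satisfies
$$\frac{2\gamma'(\tau)}{\gamma\tau-\gamma u}=\frac{\gamma''(\tau)}{\gamma'(\tau)}+\frac{2}{\tau-u}.$$
The chain rule therefore gives
$$\kappa(\gamma\tau,\gamma u)=\frac{J''}{J'^2}+\frac{2}{J'\cdot(\tau-u)}=\frac{\kappa(\tau,u)}{J_1}+\frac{J_2}{J_1^2}.$$
This proves the first two assertions. A nonzero function which is algebraic over $\QQ(j)$ satisfies a monic equation over $\QQ(j)$ with nonzero constant term. If $j(\rho)$ is transcendental, then the coefficients of this equation are finite at $\rho$, and the constant term does not vanish there. The last assertion follows.
\end{proof}

\subsection{Zeros in a Hecke orbit}\label{subsec:hecke}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
We first recall why $j(\rho)$ is transcendental; compare \cite[Theorem 1.8]{KS26} and \cite{Seb26}. Since $\rho$ is a proper zero, $E_2(\rho)$ is algebraic over $\QQ(E_4(\rho),E_6(\rho))$. If $j(\rho)$ were algebraic, this field would have transcendence degree at most $1$, contrary to \eqref{eq:chud}. In particular, $\rho$ is not a CM point.

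Let $K$ be the algebraic closure of $\QQ(j(\rho))$ in $\CC$. By \eqref{eq:Phi}, we have $\kappa(\rho,\infty)\in K$, and so $j''(\rho)\in K(j'(\rho))$. Since $K$ has transcendence degree $1$, Theorem \ref{thm:main} shows that
\begin{equation}\label{eq:not-both}
\rho\text{ and }j'(\rho)\text{ do not both lie in }K.
\end{equation}
This proves (a).

Let $\Sigma\subset\PP^1(\QQ)$ be the set of the points $\gamma^{-1}\infty$, where $\gamma\in GL_2^+(\QQ)$ is such that $\gamma\rho$ is a proper zero. It contains $\infty$. For such a $\gamma$, we have $j(\gamma\rho)\in K$, and the argument above gives $\kappa(\gamma\rho,\infty)\in K$. By Lemma \ref{lem:kappa}, it follows that $\kappa(\rho,u)\in K$ for all $u\in\Sigma$. Subtracting $\kappa(\rho,\infty)$, we obtain
\begin{equation}\label{eq:Sigma}
j'(\rho)(\rho-u)\in K^\times\qquad(u\in\Sigma\setminus\{\infty\}).
\end{equation}
If \eqref{eq:Sigma} held for two values of $u$, their difference would give $j'(\rho)\in K$, and then $\rho\in K$. This contradicts \eqref{eq:not-both}. Hence $|\Sigma|\leq2$.

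If $\gamma_1^{-1}\infty=\gamma_2^{-1}\infty$, then $\gamma_2\gamma_1^{-1}$ is a map $\tau\mapsto a\tau+b$ with $a\in\QQ_{>0}$ and $b\in\QQ$. It is a translation by an integer when $\gamma_1,\gamma_2\in SL_2(\ZZ)$. So both numbers in (b) are at most $|\Sigma|$, which proves (b).

If either number equals $2$, then \eqref{eq:Sigma} holds for one value of $u$. In that case $j'(\rho)\in K(\rho)$, and \eqref{eq:not-both} gives $\rho\notin K$. This proves (c).
\end{proof}

\begin{remark}
Under Conjecture \ref{conj:MSC}, the numbers $\rho$ and $j'(\rho)$ would be algebraically independent over $K$. Then $\rho$ would be transcendental, and \eqref{eq:Sigma} would force $\Sigma=\{\infty\}$. So replacing two by three in Theorem \ref{thm:main} would settle both Kumar's conjecture and Conjecture \ref{conj:KS}.
\end{remark}

\subsection{$SL_2(\ZZ)$-equivalent zeros}

\begin{thm}[Pila--Tsimerman \cite{PT16}]\label{thm:PT}
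Let $z_1,\dots,z_n$ be nonconstant holomorphic maps from a disc to $\HH$. Suppose that there is no identity $z_a=\gamma z_b$ with $a\neq b$ and $\gamma\in GL_2^+(\QQ)$. Then the $4n$ functions $z_a,j(z_a),j'(z_a),j''(z_a)$ generate a field of transcendence degree at least $3n+1$ over $\CC$.
\end{thm}

\begin{restatedthm}{thm:finite}
Let $f$ be a nonzero quasimodular form with complex coefficients. Then only finitely many $SL_2(\ZZ)$-orbits contain more than one zero of $f$ in the half-strip.
\end{restatedthm}

\begin{proof}
Let $\mathcal F$ be the closed standard fundamental domain with its elliptic points removed. Let $\mathcal E$ be the set of all $(\tau,u_1,u_2)\in\mathcal F\times\PP^1(\RR)^2$ such that
\begin{equation}\label{eq:E}
u_1\neq u_2,\qquad \Phi_f\bigl(\kappa(\tau,u_1),j(\tau)\bigr)=\Phi_f\bigl(\kappa(\tau,u_2),j(\tau)\bigr)=0.
\end{equation}
Suppose that $\tau\in\mathcal F$, that $\gamma_1,\gamma_2\in SL_2(\ZZ)$, and that $\gamma_1\tau,\gamma_2\tau$ are distinct zeros of $f$ in the half-strip. Then $(\tau,\gamma_1^{-1}\infty,\gamma_2^{-1}\infty)\in\mathcal E$, by \eqref{eq:Phi} and Lemma \ref{lem:kappa}. So it is enough to show that the projection of $\mathcal E$ to $\mathcal F$ is finite.

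Assume that it is infinite. By their $q$-expansions, the restrictions of $j,j',j''$ to $\mathcal F$ are definable in the o-minimal structure $\RR_{\mathrm{an},\exp}$. Hence so is $\mathcal E$. This structure admits analytic cell decomposition \cite{DM94}. Therefore $\mathcal E$ contains a real-analytic arc $(\tau(t),u_1(t),u_2(t))$, defined near $t=0$, along which $\tau$ is not constant.

Condition \eqref{eq:E} is invariant under the diagonal action of $SL_2(\ZZ)$. Allowing $\tau$ to leave $\mathcal F$, we may thus assume that $u_1(0)$ and $u_2(0)$ are finite. We extend the three functions holomorphically to a small disc about $0$, and put
$$\tau^*(t)=-\overline{\tau(\bar t)}.$$
In the rest of the proof, we work in the field of meromorphic functions on this disc.

For real $u$, we have $j(-\bar\tau)=\overline{j(\tau)}$ and $\kappa(-\bar\tau,-u)=\overline{\kappa(\tau,u)}$. Hence \eqref{eq:E} and its complex conjugate show that, for $h=1,2$,
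\begin{equation}\label{eq:algebraic}
\kappa(\tau,u_h)\text{ is algebraic over }\CC(j(\tau)),\qquad
\kappa(\tau^*,-u_h)\text{ is algebraic over }\CC(j(\tau^*)).
\end{equation}
Moreover,
\begin{equation}\label{eq:difference}
\kappa(\tau,u_1)-\kappa(\tau,u_2)=\frac{2(u_1-u_2)}{j'(\tau)(\tau-u_1)(\tau-u_2)}.
\end{equation}
It follows that $j'(\tau)$, and then $j''(\tau)$, are algebraic over $\CC(\tau,j(\tau),u_1,u_2)$. By Theorem \ref{thm:PT} with $n=1$,
\begin{equation}\label{eq:independent}
\tau,\ j(\tau),\ u_1,\ u_2\text{ are algebraically independent over }\CC.
\end{equation}

In the same way, $j'(\tau^*)$ and $j''(\tau^*)$ are algebraic over $\CC(\tau^*,j(\tau^*),u_1,u_2)$. So the eight functions attached to $\tau$ and $\tau^*$ are algebraic over
$$\CC\bigl(\tau,\tau^*,j(\tau),j(\tau^*),u_1,u_2\bigr),$$
which has transcendence degree at most $6$. By Theorem \ref{thm:PT} with $n=2$, we have $\tau^*=\gamma\tau$ for some $\gamma\in GL_2^+(\QQ)$.

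Put $u_3=\gamma^{-1}(-u_1)$. The map $u\mapsto\gamma^{-1}(-u)$ is given by a real matrix of negative determinant, so it is not the identity. By \eqref{eq:independent}, the function $u_3$ is nonconstant and differs from both $u_1$ and $u_2$. By \eqref{eq:algebraic} and Lemma \ref{lem:kappa}, $\kappa(\tau,u_3)$ is algebraic over $\CC(j(\tau))$. Using \eqref{eq:difference}, we conclude that
$$\frac{\kappa(\tau,u_1)-\kappa(\tau,u_2)}{\kappa(\tau,u_1)-\kappa(\tau,u_3)}
=\frac{(u_1-u_2)(\tau-u_3)}{(u_1-u_3)(\tau-u_2)}$$
is algebraic over $\CC(j(\tau))$. Since $u_2\neq u_3$, we can solve for $\tau$. Thus $\tau$ is algebraic over $\CC(j(\tau),u_1,u_2)$, which contradicts \eqref{eq:independent}.
\end{proof}

\end{document}
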